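\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\FM}{FM}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{On the minimal drift for recurrence in the frog model on arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Tang and Wei showed that the minimal drift $p_d$ for recurrence of the one-per-site frog model on the $d$-ary tree is at most $1/3$. We remove the assumption that the tree is regular: the model is recurrent for all $p\ge1/3$ on every tree with at least two children per vertex. We also show that $p_d\le 1/4\le p_3$ for $d\ge4$. For all large $d$, we prove that the optimal universal bound for trees with at least $d$ children per vertex is $p_d$ itself. We expand this bound to all orders in $1/d$; the expansion begins $\frac{2-\sqrt2}{4}+\frac{2+3\sqrt2}{32d}$.
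\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a locally finite rooted tree in which every vertex $v$ has $d_v\ge1$ children, and let $T_v$ be the subtree rooted at $v$. The frog model $\FM(T,p)$ starts with one awake frog at the root and one sleeping frog at every other vertex. An awake frog jumps to the parent of its position with probability $p$, and to a uniformly chosen child with probability $q=1-p$. From the root it always jumps to a uniformly chosen child. A sleeping frog wakes when its vertex is first visited, and all frogs move independently. Let $V$ be the number of visits to the root. The model is \emph{recurrent} if $V=\infty$ almost surely, which is clearly the case for $p\ge1/2$. Put
\[
p_c(T)=\inf\{p:\FM(T,p)\text{ is recurrent}\}.
\]
For the $d$-ary tree we write $\FM(d,p)$ and $p_d$.

A first moment bound gives $p_d\ge1/(d+1)$, and Hoffman, Johnson and Junge \cite{HJJ17} proved that $\FM(2,1/3)$ is recurrent. Thus $p_2=1/3$. Beckman, Frank, Jiang, Junge and Tang \cite{BFJ} showed that $p_{kd}\le p_d$ and that
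\[
q^*:=\frac{2-\sqrt2}{4}\le p_d\le0.4155,
\]
where $q^*$ is the threshold of a dominating branching random walk. Guo, Tang and Wei \cite{GTW} lowered the upper bound to $1/3$. Bailey, Junge and Liu \cite{BJL} obtained $5/17$ for $d\ge3$, $27/100$ for $d\ge4$, and $\limsup p_d\le1/6$. Their method was taken further by computer in \cite{Mat}, which gives $42/145$ for $d\ge3$, $40/153$ for $d\ge4$ and $23/94$ for $d\ge5$. These works are motivated by the following conjecture.

\begin{conjecture}[\cite{BFJ,GTW}]\label{conj}
$p_{d+1}\le p_d$ for every $d\ge2$.
\end{conjecture}

All of these bounds concern regular trees. Irregular trees have been studied for simple random walk, for example in \cite{Ros,MR}, but we know of no such result for a fixed drift. Let $\mathfrak T_d$ be the class of all trees with $d_v\ge d$ for every $v$; the degrees need not be bounded. The optimal universal bound for this class is
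\[
P_d=\sup_{T\in\mathfrak T_d}p_c(T).
\]
The equality $P_d=p_d$ says that the $d$-ary tree is the hardest member of $\mathfrak T_d$ to make recurrent, and it is a strong form of Conjecture \ref{conj}. Our first result proves it for $d=2$, and so extends the theorem of \cite{GTW} to arbitrary trees.

\begin{thm}\label{thm:all}
\begin{enumerate}[(a)]
\item If $d\ge2$, $T\in\mathfrak T_d$ and $p\ge d/(4d-2)$, then $\FM(T,p)$ is recurrent. In particular $P_2=1/3$.
\item If $d\ge4$ and $p\ge1/4$, then $\FM(d,p)$ is recurrent. In particular $p_d\le1/4\le p_3$.
\end{enumerate}
\end{thm}

For large $d$, the $d$-ary tree can be compared with other trees in both directions and at every value of the drift.

\begin{thm}\label{thm:ext}
There is $d_0$ such that the following holds for all $d\ge d_0$ and all $p$.
\begin{enumerate}[(a)]
\item If $\FM(d,p)$ is recurrent, then so is $\FM(T,p)$ for every $T\in\mathfrak T_d$.
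\item If $\FM(d,p)$ is not recurrent, then $\E V\le3/2$ in $\FM(T,p)$ for every $T$ with $d_v\le d$ for all $v$.
\end{enumerate}
In particular $P_d=p_d$ for $d\ge d_0$.
\end{thm}

Finally, we compute this optimal bound to all orders.

\begin{thm}\label{thm:exp}
There are $c_1,c_2,\ldots\in\mathbb Q(\sqrt2)$, with $c_1=(2+3\sqrt2)/32$, such that for every $R\ge1$, as $d\to\infty$,
\[
P_d=p_d=q^*+\sum_{r=1}^{R-1}\frac{c_r}{d^r}+O(d^{-R}).
\]
\end{thm}

\begin{remark}
These results give Conjecture \ref{conj} for $d=2$, $d=3$ and $d\ge d_0$. We do not prove it for $4\le d<d_0$, we do not prove $P_d=p_d$ for $3\le d<d_0$, and we have not computed $d_0$. Theorem \ref{thm:exp} also rules out the rate $d^{-1/2}$ suggested in \cite{Mat}.
\end{remark}

\subsection{Proof Strategy}
Theorem \ref{thm:all} follows by letting $\lambda\to\infty$ in the next statement.

\begin{prop}\label{prop:poi}
In both cases of Theorem \ref{thm:all}, if $p<1/2$, then $\E(1-h)^V\le e^{-\lambda h}$ for all $\lambda\ge0$ and $h\in(0,1]$.
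\end{prop}

The proof adapts the self-similar frog model of \cite{HJJ17,GTW} to irregular trees. It uses the Poisson bootstrap of \cite{HJJ16,BJL}, the generating function order of \cite{JJ}, and the coupon collector comparison of \cite{BJL,Mat}. Unlike \cite{BJL,Mat}, we keep a single frog at each vertex instead of a Poisson number, and this is what allows us to reach $1/4$.

Non-backtracking paths cannot reach drifts below $1/6$ for large $d$ \cite{BJL}, so the other two theorems need the full model. We work with finite pieces of it. A \emph{network} is a finite tree with root $o$ and all leaves at the same depth, called its \emph{height}. It also has a \emph{sink}, which serves as the parent of $o$, and a number $s_v\in[0,1]$ for each vertex. Frogs are removed at the leaves, which hold no sleeping frogs, and they stop at the sink. A frog jumping from $v$ to its parent survives the jump with probability $s_v$. The network is \emph{$d$-regular} if every non-leaf vertex has $d$ children and all $s_v=1$.

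Put $n$ awake frogs at $v$ in place of its own frog, with all other frogs of $T_v$ asleep. Stop frogs when they reach the parent of $v$, and let $M_v(n)$ be the number that do. Write
\[
Z_v=M_v(1),\qquad Y_v=M_v(2),\qquad m_v=\E Y_v .
\]
We call $m_o$ the \emph{value} of the network. The network is \emph{tame} if $m_v\le5/8$ for all $v\ne o$. The thresholds $5/8$ and $3/5$ used below are slightly larger than $2-\sqrt2$, which is the critical value of $m_v$ when $d=\infty$.

\begin{prop}\label{prop:crit}
\begin{enumerate}[(a)]
\item For every $\eta>0$ there is $d$ such that $\FM(T,p)$ is recurrent whenever $T\in\mathfrak T_d$ and $p\ge q^*+\eta$.
\item There is $d_1$ with the following property. Let $T\in\mathfrak T_{d_1}$ and $p\in[q^*,3/20]$. Suppose that every $T_v$ can be made into a tame network of value at least $3/5$, by truncating it and choosing the survival probabilities. Then $\FM(T,p)$ is recurrent.
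\end{enumerate}
\end{prop}

\begin{prop}\label{prop:comp}
There is $d_2$ with the following property. Let $p\in[q^*,3/20]$, and let $v$ be a vertex of a tame network whose non-leaf vertices have at least $d_2$ children.
\begin{enumerate}[(a)]
\item If $m_v=5/8$, then replacing the subnetwork at $v$ by a tame one of value at most $3/5$ does not increase $m_o$.
\item If $s_v=1$ and all children of $v$ carry the same regular subnetwork, then $m_o$ is a nondecreasing function of the number $e\ge d_2$ of these children.
\end{enumerate}
\end{prop}

These two propositions are proved in Sections \ref{sec:queue} and \ref{sec:comp}, and Theorem \ref{thm:ext} is deduced from them in Section \ref{sec:ext}. In Section \ref{sec:exp} we prove Theorem \ref{thm:exp} by expanding the fixed points of the recursion for regular networks.

\section{Proof of Proposition \ref{prop:poi}: the self-similar count}

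\subsection{The recursion}
Let $\rho=p/q$. On any tree, this is the probability that a walk started at a non-root vertex ever reaches its parent. We leave the first frog unchanged and stop the others early, as follows. At the root, such a frog jumps down with probability $q$, stays put with probability $p/d$, and otherwise is lost. This can only decrease $V$.

Each frog is either lost or converges to a ray of $T$. We say that it \emph{ends below $v$} if it converges to a ray through $v$. Let $\sigma_v$ be the probability that a frog started at $v$ ends below $v$. A downward jump is never reversed with probability $1-\rho$, whichever child is chosen. So, given that this frog ends below $v$, its ray is \emph{uniform}, meaning that it is obtained from $v$ by choosing uniform children. At the root $\sigma=1-\rho+\rho\sigma/d$, and $\sigma_c=1-\rho+\rho\sigma_v/d_v$ if $c$ is a child of $v$. By induction,
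\begin{equation}\label{eq:a}
a_v:=1-\sigma_v\ \ge\ \frac{\rho(d-1)}{d-\rho},
\end{equation}
with equality on the $d$-ary tree.

Given $v$ and a uniform ray $\xi$ from $v$, we define sets of frogs $\mathcal W_n(v,\xi)$ recursively, starting from $\mathcal W_0=\varnothing$. To \emph{open} a child $c$ of $v$ with a ray $\xi'$ means to add $\mathcal W_n(c,\xi')$ to the set under construction. The set $\mathcal W_{n+1}(v,\xi)$ contains the frog of $v$, and the child on $\xi$ is opened with $\xi$. We then examine the frogs in the set one at a time. Whenever one ends below an unopened child, that child is opened with the ray of this frog. If all vertices of $\xi$ are visited, then all frogs of $\mathcal W_n(v,\xi)$ wake.

Let $V_n(v)$ count the frogs of $\mathcal W_n(v,\xi)$ that do not end below $v$. The first frog supplies a uniform ray from some child $v$ of the root, and for this $v$ we have $V\ge V_n(v)$.

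Write $D=d_v$, $a=a_v$, $\beta=(1-a)(1-1/D)$ and $k=a/\beta$. Each child is opened with a uniform ray that is independent of everything examined before. The frogs counted by $V_n(c)$ pass through $v$, and all that is known of their ends is that they are not below $c$. So $V_{n+1}(v)$ is produced by the following \emph{star system}.
\begin{itemize}
\item The children $c$ hold independent numbers $V_n(c)$ of frogs, and one child is open at the start.
\item The frog of $v$ exits with probability $a$. Otherwise it goes to a uniform child and opens it.
\item Each frog of an open child exits with probability $k/(1+k)$. Otherwise it goes to a uniformly chosen other child and opens it.
\end{itemize}
Then $V_{n+1}(v)$ is the number of exits.

Suppose that $\E(1-h)^{V_n(c)}\le e^{-\lambda h}$ for all $h\in[0,1]$ and all $c$. Mark each exit with probability $h$. Given everything except the frogs of one child $c$, the probability of having no mark is a constant multiple of $x^{V_n(c)}$ for some $x\in[0,1]$. So this probability can only increase if we replace the $V_n(c)$, one at a time, by Poisson variables of mean $\lambda$.

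After this replacement, an open child sends a Poisson number of frogs sideways, with mean $s=\lambda/(1+k)$. Independently it produces a Poisson number of exits, with mean $ks$. Let $J_i+1$ be the final number of open children if $i+1$ are open at the start and the frog of $v$ is ignored. Then
\begin{equation}\label{eq:Psi}
e^{\lambda h}\,\E(1-h)^{V_{n+1}(v)}\le\Psi:=(1-\beta-ah)B_0+\beta B_1,
\qquad B_i=\E e^{hs(1-kJ_i)}.
\end{equation}

\begin{lemma}\label{lem:star}
There is a positive nonincreasing function $\delta(\lambda)$ such that $\Psi\le1-\delta(\lambda)h$ for all $h\in[0,1]$ in each of the following cases:
\begin{enumerate}[(i)]
\item $D\in\{2,3\}$ and $a\ge1/3$;
\item $D\ge4$, $a\ge3/11$ and $k\ge1/2$.
\end{enumerate}
\end{lemma}

If $p\ge d/(4d-2)$, then \eqref{eq:a} gives $a\ge1/3$, and hence $k\ge a/(1-a)\ge1/2$. On the $d$-ary tree with $d\ge4$ and $p\ge1/4$, we have $a\ge3/11$ and $k=\rho/(1-\rho)\ge1/2$. In both cases the lemma applies at every vertex. Therefore $\E(1-h)^{V_n(v)}\le e^{-\lambda_nh}$ for all $v$, where $\lambda_0=0$ and $\lambda_{n+1}=\lambda_n+\delta(\lambda_n)$. Since $\lambda_n\to\infty$, Proposition \ref{prop:poi} follows.

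\subsection{Proof of Lemma \ref{lem:star}}
For $0<h<1$,
\[
\max_{s\ge0}e^{-s}(e^{hs}-1)=h\phi(h),\qquad
\log\phi(h)=\frac{1-h}{h}\log(1-h)=-1+\sum_{j\ge1}\frac{h^j}{j(j+1)}.
\]
Extend $\phi$ continuously to $[0,1]$. We need two bounds:
\begin{equation}\label{eq:phi}
(2-h)\phi(h)<1\ \text{ for }h<1,\qquad (5-3h)\phi(h)\le\tfrac5e(1-h)+2h .
\end{equation}
The logarithm of $(2-h)\phi(h)$ has $j$th coefficient $\frac1j(\frac1{j+1}-2^{-j})\ge0$ for $j\ge1$, and it vanishes at $h=1$. This gives the first bound. For $(5-3h)\phi(h)$ the coefficients are $\frac1j(\frac1{j+1}-(\frac35)^j)$. They are negative for $j=1,2$, positive for $j\ge3$, and sum to $\log(2e/5)>0$. So the series is at most $h^3\log(2e/5)\le h\log(2e/5)$, and the second bound follows by convexity.

Fix $s\le\lambda$. When $j+1$ children are open, a sideways frog opens a new one with probability $1-j/(D-1)$. Hence $J_i$ is stochastically increasing in $D$. So each $B_i$ decreases in $D$ and in $k$. Also $B_1\le B_0$, so $\Psi$ decreases in $\beta$. We may therefore take
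\[
(D,k)=(2,1),\quad(3,\tfrac34)\quad\text{or}\quad(4,\tfrac12),\qquad\beta=(1-a)(1-1/D).
\]
With $B_0$ and $B_1$ now fixed, $\Psi$ is affine in $a$. It is enough to check $a=1$ and the smallest allowed value of $a$.

Since $P(J_0=0)=e^{-s}$, convexity in $h$ gives
\[
B_0\le1+h(\phi(h)+b_0),\qquad B_1\le1+hb_1,\qquad b_i=\E[e^{s(1-kJ_i)}-1;\,J_i\ge1].
\]
In each case below we shall see that $b_0\le1/2$. By \eqref{eq:phi}, $(1-h)\phi(h)\le2/5$. So at $a=1$ we have $\Psi=(1-h)B_0\le1-h/10$. It remains to treat the smallest $a$.

\emph{The case $D=2$, $a=1/3$.} Here $b_0=0$ and
\[
3(\Psi-1)=(2-h)e^{-s}(e^{hs}-1)-h.
\]
The function $(2-h)e^{-s}(e^{hs}-1)/h$ extends continuously to $[0,1]\times[0,\lambda]$. It is less than $1$ there, by \eqref{eq:phi} for $h<1$ and directly for $h=1$. Compactness gives $\delta(\lambda)$.

\emph{The case $D=3$, $a=1/3$.} With $t=e^{-s/4}$ we have $P(J_0=1)=2(1-t^2)t^4$ and $P(J_1=1)=t^4$. Dropping the negative terms,
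\[
b_0\le4t^3(1-t)^2\le0.139,\qquad b_1\le t^3(1-t)\le0.106.
\]
Hence
\[
9(\Psi-1)\le h\big[-3+(5-3h)(\phi(h)+0.139)+0.424\big]\le-0.04h .
\]

\emph{The case $D=4$, $a=3/11$.} Put $y=e^{-s/3}$ and $w=1-y$. An open child sends a frog to each other child independently with probability $w$. So
\begin{align*}
P(J_0=1)&=3wy^4, & P(J_0=2)&=3w^2(1+2y)y^3,\\
P(J_1=1)&=y^4, & P(J_1=2)&=2(1-y^2)y^3.
\end{align*}
The probabilities $Q_i=P(J_i=3)$ are increasing in $w$, and they equal
\[
Q_0=w^3(16-33w+24w^2-6w^3),\qquad Q_1=w^2(8-14w+9w^2-2w^3).
\]
We have
\[
b_0=(1-y^{3/2})(3wy^{5/2}-Q_0)\le3wy^2\le\tfrac49,\qquad b_1=(1-y^{3/2})(y^{5/2}-Q_1).
\]
For $j=2,5$ write $jb_0+6b_1=(1-y^{3/2})H_j$. Then $H_j=(6+3jw)y^{5/2}-jQ_0-6Q_1$ is decreasing in $w$. Using $y^{5/2}\le1-\frac52w+\frac{15}8w^2$, we get for $w\le1/3$
\begin{align*}
H_5&\le6-w^2(74.25-32.125w-111w^2+108w^3-30w^4)\le6-54w^2,\\
H_2&\le6-9w-w^2(51.75-63.25w-12w^2+36w^3-12w^4)\le6-9w-27w^2 .
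\end{align*}
The last steps hold because both brackets decrease on $[0,1/3]$, and at $1/3$ they exceed $54$ and $30$ respectively. Both right sides vanish at $w=1/3$, so $H_j\le0$ for $w\ge1/3$. Since $1-y^{3/2}\le3w/2$, maximizing two cubics gives
\[
5b_0+6b_1\le2/\sqrt3,\qquad 2b_0+6b_1\le0.95.
\]
Now $11\Psi=(5-3h)B_0+6B_1$, so \eqref{eq:phi} yields
\[
11(\Psi-1)\le h\Big[(1-h)\Big(\frac5e+\frac2{\sqrt3}-3\Big)-0.05h\Big]\le-\frac h{200}.
\]
This proves the lemma. \qed

\section{Proof of Proposition \ref{prop:crit}: the queue at a vertex}\label{sec:queue}

\subsection{Exponential moments}
Give each frog of a network its path in advance. A frog then wakes exactly when a chain of paths links it to an initially awake frog. This has three consequences.
\begin{enumerate}[(F1)]
\item The law of the final counts does not depend on the order in which frogs are moved.
\item The counts increase with the set of sleeping frogs and with the $s_v$.
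\item The set of frogs woken by a group is the union of the sets woken by its members. So the mean number of arrivals at the sink is a concave function of the number of frogs added at a given vertex.
\end{enumerate}

By (F1) we may treat the frogs at $v$ as a \emph{queue}. In one \emph{step}, a waiting frog jumps. If it jumps to a child $c$, we move the frogs in $T_c$ until none is awake there, and those that reach $v$ join the queue. Their number is the \emph{response} to the step. The first entry to $c$ has response distributed as $Y_c$. By (F2), the response to a later entry is, given the past, stochastically at most $Z_c$. Likewise $\E z^{Y_c}\le(\E z^{Z_c})^2$ for $z\ge1$. Let $\tau$ be the number of steps until the queue is empty.

Suppose $p\le q^*$, and let $a^*=1-1/\sqrt2$. If $\E Z_c\le a^*$ for all children $c$ of $v$, then Wald's argument gives $\E Z_v\le p/(1-2qa^*)\le a^*$. By induction on the height,
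\begin{equation}\label{eq:small}
m_v\le2-\sqrt2\quad\text{in every network with }p\le q^*.
\end{equation}

Call a response $Y$ \emph{light} if, conditionally on the past, $\E(3/2)^Y\le36/25$ and $\E Y\le5/8$. Note that $\E(3/2)^Y\le6/5$ implies $\E Y\le2/5$, and so implies that $Y$ is light. A child is a \emph{trap} if frogs that jump to it are held there and cause no response. In the next lemma we allow upward steps to have responses too. Put $\kappa=1.0005$.

\begin{lemma}\label{lem:queue}
Let $p\le3/20$. Consider a queue of $n$ frogs at $v$ in which all downward steps have light responses.
\begin{enumerate}[(a)]
\item If upward steps have no response and $U$ is their number, then $\E[\kappa^\tau(3/2)^U]\le(6/5)^n$.
\item If the responses $R$ to upward steps satisfy $\E(6/5)^R\le3/2$ conditionally on the past, then $\E\kappa^\tau\le(6/5)^n$. If, moreover, one child is a trap, then the number $I$ of steps to it satisfies $\E(d_v/2000)^I\le(6/5)^n$.
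\end{enumerate}
The bounds on $\tau$ hold for any prescribed sequence of choices of children.
\end{lemma}

\begin{proof}
The binomial theorem gives
\[
(6/5)^Y-1-Y/5\le\tfrac4{25}\big((3/2)^Y-1-Y/2\big).
\]
So a light response has $\E(6/5)^Y\le1+\frac{44}{625}+\frac3{25}\E Y\le1.146$. Moreover
\[
\tfrac32p+1.146q\le1.1991<\tfrac6{5\kappa}.
\]
Let $u_t$ be the length of the queue after $t$ steps. In (a), $\kappa^t(6/5)^{u_t}(3/2)^{U_t}$ is therefore a supermartingale, where $U_t$ counts the upward steps so far. In (b), so is $\kappa^t(6/5)^{u_t}$. Giving weight $d_v/2000$ to a step to the trap adds at most $1/2000$ to the number $1.1991$, so $(6/5)^{u_t}(d_v/2000)^{I_t}$ is also a supermartingale. Optional stopping and Fatou's lemma finish the proof.
\end{proof}

By induction on the height, every vertex of a tame network with $p\le3/20$ satisfies
\begin{equation}\label{eq:light}
\E(3/2)^{Z_v}\le6/5,\qquad \E(3/2)^{Y_v}\le36/25 .
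\end{equation}
In particular all responses in such a network are light.

\subsection{From a large value to recurrence}
In this subsection $T$ is infinite, and $Y_v\in[0,\infty]$ is the increasing limit of the variables defined by the truncations of $T_v$, with no killing. We bound $Y_v$ from below by using only the responses to first entries. Except on an event of probability $t^2/d_v$, the first $t$ steps of this queue agree with those of an \emph{i.i.d.\ queue}. In the latter, downward steps have independent responses, each distributed as $Y_c$ for a uniformly chosen child $c$. An i.i.d.\ queue explores a Galton--Watson forest.

\begin{lemma}\label{lem:boot}
For $\theta\in(0,1/100]$ there are $L_0$ and $d$ such that the following holds. If $T\in\mathfrak T_d$, $p\in[1/8,1/2]$ and $P(Y_v\ge L_0)\ge\theta$ for all $v$, then $\FM(T,p)$ is recurrent.
\end{lemma}

\begin{proof}
Suppose that $P(Y_v\ge L)\ge\theta$ for all $v$, where $L\ge L_0$. In the i.i.d.\ queue, declare a step \emph{large} with probability exactly $\theta/2$, in such a way that large steps have response at least $L$. A step has a positive response with probability at least $qp\ge1/16$. Start with two frogs. The first two steps always take place, and the third does if the first has a positive response. So one of the first three steps takes place and is large with probability at least
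\[
1-(1-\tfrac\theta2)^2+(\tfrac1{16}-\tfrac\theta2)(1-\tfrac\theta2)\tfrac\theta2\ge1.02\,\theta .
\]
Choose $t_0$ so that $t_0$ further steps include $32$ large ones with probability at least $0.99$, and take $L_0>t_0$. When both events occur, the queue lasts at least $32L$ steps. By Chebyshev's inequality, the first $32L$ steps include $2L$ upward ones except with probability $2/L$. Hence, for $L_0$ and $d$ large,
\[
P(Y_v\ge2L)\ge1.02\cdot0.99\,\theta-(t_0+3)^2/d-2/L\ge\theta .
\]
Iterating, $P(Y_v=\infty)\ge\theta$ for all $v$.

After any fixed time, some new vertex $v$ is almost surely visited. With conditional probability at least $\theta$, its subtree then sends infinitely many frogs to its parent, and infinitely many of these reach the root. So $P(V=\infty\mid\text{past})\ge\theta$ at all times. L\'evy's zero--one law gives $V=\infty$ almost surely.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
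If either part fails, there are non-recurrent models $\FM(T_n,p_n)$ that satisfy its hypotheses, with minimal degrees tending to infinity and $p_n\to p\in[q^*,1/2]$. Put
\[
\underline m=\sup_L\ \liminf_n\ \inf_{v\in T_n}\E\min(Y_v,L).
\]
If $p=q^*$, then we are in case (b), and \eqref{eq:light} and uniform integrability give $\underline m\ge3/5$.

Let $m=0$ or $0<m<\underline m$. For some $L$ and all large $n$, every variable $\min(Y_v,L)$ has mean at least $m$. Consider an i.i.d.\ queue of two frogs, with responses in $\{0,\dots,L\}$ of mean at least $m$. If $qm<1$, its expected number of upward steps is at least $2p/(1-qm)$. If $qm>1$, it makes infinitely many upward steps with probability at least some $\theta=\theta(L,m)>0$. The response laws in question form a compact set. So, by Dini's argument, these bounds are attained up to any given error within a fixed number of steps, uniformly in the law. They therefore pass to the true queues as $n\to\infty$.

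Taking $m=0$ shows that $\underline m\ge2p>0$. If $q\underline m\le1$, letting $m\uparrow\underline m$ gives $q\underline m^2-\underline m+2p\le0$. This has no solution when $p>q^*$, and it forces $\underline m=2-\sqrt2<3/5$ when $p=q^*$. Thus $q\underline m>1$, and we may take $qm>1$. Then for every $L_0$ and all large $n$ we have $P(Y_v\ge L_0)\ge\theta/2$ for all $v\in T_n$. This contradicts Lemma \ref{lem:boot}.
\end{proof}

\section{Proof of Proposition \ref{prop:comp}: changing one vertex}\label{sec:comp}

In this section the network is tame, $p\in[q^*,3/20]$, and every non-leaf vertex has at least $d$ children, where $d$ is large. The letters $C,c_0$ denote positive absolute constants, which may change from line to line. In particular they do not depend on the height or on the depth of $v$.

\subsection{The view from a vertex}
Make $v$ a trap, and let $S$ be any set of sleeping frogs that contains no frog at an ancestor of $v$. Let $f_v(y)=f_v(y;S)$ be the mean number of arrivals at the sink when $y$ frogs are put at the parent of $v$. Set $w_v=f_v(1)$. For the root, $f_o(y)=y$. By (F2) and (F3), $f_v$ increases with $S$, and its increments lie in $[0,w_v]$.

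\begin{lemma}\label{lem:view}
For every such $S$:
\begin{enumerate}[(a)]
\item the number $R$ of frogs caught at $v$, when one frog is put at its parent, satisfies $\E(d/2000)^R\le6/5$, so that $\E R\le C/d$;
\item $ps_vw_v\le w_c\le Cs_vw_v$ for each child $c$ of $v$, provided that $S$ does not contain the frog of $v$;
\item $f_v(y)\ge\big(y-\frac Cd\binom y2\big)w_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction from the root, where $R=0$. Suppose (a) holds at $v$. Run the queue at $v$ with $c$ as a trap. After each upward step, move all frogs outside $T_v$, and take those caught at $v$ as the response. Lemma \ref{lem:queue}(b) applies and gives (a) at $c$. It also shows that the expected number of steps is bounded. Each upward step contributes at most $s_vw_v$ arrivals in expectation, and the first step alone contributes $ps_vw_v$. This proves (b).

For (c), let $O_v=2f_v(1)-f_v(2)$. By (F3), this is the mean number of arrivals that are caused by each of two frogs separately. Counting overlaps in pairs gives
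\[
f_v(y)\ge yw_v-\tbinom y2O_v,\qquad f_v(y)+f_v(y')-f_v(y+y')\le yy'O_v .
\]
It therefore suffices to prove $O_v\le(C/d)w_v$. Note that $O_o=0$. Suppose that $O_v\le\omega w_v$ for all $S$.

Put one frog at $v$, with $c$ a trap, and let $Z$ frogs be delivered to the parent of $v$. In expectation at most $C/d$ of the frogs that they generate return to $v$, by (a). Using (b),
\[
P(Z\ge1)w_v\le w_c\le\E f_v(Z)+(C/d)w_c .
\]
Now add a second frog at $v$ after the first queue has emptied. The first queue entered at most $\tau$ children. Treating these as traps gives a lower bound $Z''$ for the second delivery. Restoring them to their initial state gives instead an independent copy $Z'\ge Z''$ of $Z$. The expected number of steps into these children is at most $C\E\tau/d\le C/d$, and each such step yields at most $Cs_v$ deliveries in expectation. Hence $\E(Z'-Z'')\le Cs_v/d$, and
\[
f_c(2)\ge\E f_v(Z+Z')-(C/d)w_c.
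\]
It follows that $O_c\le(\E Z)^2\omega w_v+(C/d)w_c$.

For integers $j\ge0$ we have $j^2\le4((3/2)^j-1)$. So Lemma \ref{lem:queue}(a) gives $\E Z^2\le4/5$, and by Cauchy--Schwarz $(\E Z)^2\le\frac45P(Z\ge1)$. Therefore $O_c\le(\frac45\omega+C/d)w_c$, and the bound $\omega=5C/d$ propagates.
\end{proof}

Now start with two frogs at $o$, make $v$ a trap, and move all frogs until they stop. Let $I_v$ frogs be caught at $v$. On $\{I_v\ge1\}$, let $W_v$ be the value of $w_v$ for the final set of sleeping frogs. For the root set $I_o=W_o=1$, since its two frogs can be viewed as one entering frog together with the frog of $o$. Define
\[
A_v=\E[W_v(6/5)^{I_v};\,I_v\ge2],\qquad B_v=\E[W_v;\,I_v=1].
\]
The next lemma says that repeated entries are rare, even after weighting by their influence on the sink.

\begin{lemma}\label{lem:entries}
$A_v\le(C/d)B_v$ for every $v$.
\end{lemma}

\begin{proof}
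We have $A_o=0$. Suppose $A_v\le B_v$, and let $c$ be a child of $v$. First run the process with $v$ as a trap. If $I_v\ge1$, continue with a queue of $I_v+1$ frogs at $v$, with $c$ as a trap. The set of sleeping frogs only shrinks, so $W_c\le Cs_vW_v$. By Lemma \ref{lem:queue}(b), the conditional mean of $(6/5)^{I_c}\mathbf 1\{I_c\ge2\}$ is at most $Cd_v^{-2}(6/5)^{I_v}$. Thus
\[
A_c\le Cs_vd_v^{-2}(A_v+B_v).
\]
On $\{I_v=1\}$, consider the event that the first step goes to $c$, and the second goes to another child and has response zero. Its conditional probability is at least $\frac q{d_v}\cdot\frac q2\cdot\frac38$. On this event $I_c=1$ and $W_c\ge ps_vW_v$. So $B_c\ge c_0s_vB_v/d_v$. Hence $A_c\le(C/d)B_c$, which is at most $B_c$ for large $d$. This closes the induction.
\end{proof}

\subsection{The two replacements}
Let $G$ be the conditional mean number of further arrivals at the sink once the trap at $v$ is released. Then $m_o$ is $\E G$ plus a term that does not depend on the subnetwork at $v$. The pair $(I_v,W_v)$ does not depend on that subnetwork either, and $G=0$ when $I_v=0$.

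\begin{proof}[Proof of Proposition \ref{prop:comp}(a)]
Before the replacement, Lemma \ref{lem:view}(c) and \eqref{eq:light} show that on $\{I_v=1\}$
\[
G\ge\E f_v(Y_v)\ge(5/8-C/d)W_v.
\]
After the replacement, the first entry to $v$ delivers at most $3/5$ frogs in mean, and each later entry at most $2/5$. Each delivered frog causes at most $C/d$ further entries in mean. So $G\le(3/5+C/d)W_v$ on $\{I_v=1\}$, and $G\le CI_vW_v$ in general. The value therefore drops by at least $(1/40-C/d)B_v-CA_v$. This is nonnegative by Lemma \ref{lem:entries}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}(b)]
We may assume that the children of $v$ are not leaves. Let $e'>e\ge d$, and put $\eps=1/e$ and $\eps'=1/e'$. Condition on the state when the trap is released, with $I_v=n\ge1$.

The downward steps from $v$ define a partition $\pi$ of $\{1,2,\dots\}$, in which two steps share a block if they go to the same child. With $e$ children, each step joins each existing block with probability $\eps$, and otherwise starts a new block. Given $\pi$, the law of the process does not depend on $e$. It makes sense for an arbitrary partition, with one copy of the subnetwork for each block. Write
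\[
G(\pi)=\sum_{t\ge0}g_t(\pi),
\]
where $g_t$ is the contribution of the upward steps made between the $t$th and $(t+1)$st downward steps. The term $g_t$ depends only on the restriction of $\pi$ to $\{1,\dots,t\}$. By Lemma \ref{lem:queue}(b),
\begin{equation}\label{eq:gt}
0\le g_t(\pi)\le CW_v(6/5)^n(t+1)\kappa^{-t}\quad\text{for every }\pi .
\end{equation}

Let $\pi_0$ be the partition into singletons, and let $\pi_{ij}$ have $\{i,j\}$ as its only non-singleton block. On partitions of $\{1,\dots,t\}$, the two laws satisfy
\begin{equation}\label{eq:part}
\mathbb P_{\eps'}-\mathbb P_\eps=(\eps-\eps')\Big[\sum_{i<j\le t}(\delta_{\pi_0}-\delta_{\pi_{ij}})+r_t\Big],
\qquad\|r_t\|_{TV}\le C\eps t^4 .
\end{equation}
To see this, change the rule from $\eps'$ to $\eps$ one step at a time, using $\eps$ before step $j$ and $\eps'$ after it. The change at step $j$ moves mass $\eps-\eps'$ from a new block to each existing block. Except with probability $\eps t^2$, all the other steps start new blocks. Summing over $j$ gives \eqref{eq:part}.

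By \eqref{eq:gt} and \eqref{eq:part}, passing from $e$ to $e'$ children increases $G$ by at least
\[
(\eps-\eps')\Big[\sum_{i<j}\big(G(\pi_0)-G(\pi_{ij})\big)-C\eps W_v(6/5)^n\Big].
\]
Under $\pi_0$, the $j$th response is a fresh copy of $Y_c$. Under $\pi_{ij}$, it is conditionally at most $Z_c$ in the stochastic order. All other responses can be coupled to agree, because no later step enters the children involved. So the queue lasts at least as long under $\pi_0$, and every term of the sum is nonnegative.

When $n=1$, the term $(i,j)=(1,2)$ is at least $c_0W_v$. Indeed, with probability at least $q^2\cdot\frac38\cdot\frac35p$, the first two steps are downward, the first response is zero, and the second child has $Z_c=0<Y_c$. The queue then empties under $\pi_{12}$, while under $\pi_0$ its next step is upward with probability $p$.

Taking expectations, $m_o$ increases by at least $(\eps-\eps')[(c_0-C\eps)B_v-C\eps A_v]$. This is nonnegative for large $d$, by Lemma \ref{lem:entries}.
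\end{proof}

\section{Proof of Theorem \ref{thm:ext}: the extremal tree}\label{sec:ext}

Choose $d_0\ge\max(d_1,2d_2)$ so that Proposition \ref{prop:crit}(a) holds for $d_0$ with $\eta=3/20-q^*$. Fix $d\ge d_0$. Call $p\in(0,1)$ \emph{stable} if $p\le3/20$ and the $d$-regular networks of all heights have value at most $3/5$. By \eqref{eq:small}, every $p\le q^*$ is stable. We prove two implications. Together they give the theorem, since the $d$-ary tree is covered by both.

\emph{If $p$ is not stable, then $\FM(T,p)$ is recurrent for all $T\in\mathfrak T_d$.} We may assume $q^*<p\le3/20$. Let $k$ be the least height at which the $d$-regular network has value greater than $3/5$. Truncate any subtree of $T$ at height $k$. Working up from the leaves, set $s_u=1$ if this gives $m_u\le5/8$. Otherwise lower $s_u$ so that $m_u=5/8$, and call $u$ \emph{capped}. The resulting network is tame. By Proposition \ref{prop:crit}(b), it is enough to show that its value is at least $3/5$.

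This is clear if the root is capped. If it is not, take in turn each capped vertex that has no capped ancestor, and replace its subnetwork by the $d$-regular one of the same height. The latter has value at most $3/5$, by the choice of $k$. No capped vertices remain after this. Next, in order of increasing height, reduce the number of children of each vertex to $d$. Apply Proposition \ref{prop:comp} with each ancestor of the altered vertex, or that vertex itself, as the root. It shows that these operations do not increase any $m_u$, so the network stays tame throughout. We end with the $d$-regular network of height $k$. The original value was therefore greater than $3/5$.

\emph{If $p$ is stable and $d_v\le d$ for all $v$, then $\E V\le3/2$.} It suffices to show that every truncated subtree has value at most $3/5$. For then each departure from the root has a response of conditional mean at most $3/5$. This gives $\E V\le\frac35(1+\E V)$ in each truncation, and monotone convergence applies. For $p\le q^*$ the bound on the values is \eqref{eq:small}, so assume $p>q^*$.

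We first reduce to the case $d_v\in[d_2,d]$, by the covering argument of \cite{BFJ}. Choose $j_v$ with $j_vd_v\in[d_2,d]$. Let $\tilde T$ be the tree in which each copy of $v$ has $j_v$ copies of each child of $v$. Walks on $\tilde T$ project to walks on $T$. Move the frogs of $\FM(\tilde T,p)$ one at a time, and discard any frog woken at a vertex whose projection has already been visited. The projected process is $\FM(T,p)$. So we may replace $T$ by $\tilde T$.

We now show, by induction on the height, that a network with degrees in $[d_2,d]$ and no killing has value at most that of the $d$-regular network of the same height. In order of increasing height, raise the number of children of each vertex to $d$. Every intermediate network is tame, by the induction hypothesis and stability. By Proposition \ref{prop:comp}(b), no operation decreases the value. \qed

\section{Proof of Theorem \ref{thm:exp}: the fixed points}\label{sec:exp}

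Let $d\ge d_0$ and $\eps=1/d$. By Section \ref{sec:ext}, $\FM(d,p)$ fails to be recurrent exactly when $p$ is stable.

\begin{lemma}\label{lem:mono}
If $p'$ is stable and $0<p<p'$, then $p$ is stable.
\end{lemma}

\begin{proof}
Fix a $d$-regular network. For a configuration of frogs, let $\Phi$ be the mean final number of frogs at the sink under drift $p'$. Select an awake frog at $v$. Let $\Phi^\uparrow$ and $\Phi^\downarrow$ be the mean values of $\Phi$ after it jumps up or down. Moving this frog and those it wakes inside $T_v$ delivers on average at most $2/5$ frogs to the parent, and only shrinks the sleeping set. By (F2), (F3) and Jensen's inequality, $\Phi\le\Phi^\uparrow$. Since $\Phi=p'\Phi^\uparrow+(1-p')\Phi^\downarrow$, it follows that $\Phi^\downarrow\le\Phi^\uparrow$, and so $p\Phi^\uparrow+q\Phi^\downarrow\le\Phi$. Thus $\Phi$ is a bounded supermartingale under drift $p$. The value at $p$ is therefore at most the value at $p'$.
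\end{proof}

\subsection{The operator}
Let $\mu$ be the law of a sequence $(X_j)_{j\ge1}$ of nonnegative integers. Put $Y=X_1+X_2$ and $m=\E Y$. Consider a queue with $d$ children, which carry independent sequences of law $\mu$. Each child responds to its successive entries with $Y,X_3,X_4,\dots$. Add frogs one at a time, whenever the queue is empty, and let $X'_j$ be the number of upward steps in the $j$th round. Write $\cT\mu$ for the law of $(X'_j)$.

The increments of $M_o(n)$ in the $d$-regular network of height $k$ have law $\mu_k=\cT^k\delta_0$. The operator $\cT$ is monotone for the stochastic order on sequences of partial sums, because larger partial sums can only prolong the queue.

Let $\cC$ be the set of laws satisfying $\E[(3/2)^{X_j}\mid X_1,\dots,X_{j-1}]\le6/5$ for all $j$. It is convex, and it is compact for convergence of finite-dimensional distributions. All moments are bounded and continuous on it. Let
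\[
\cD=\{(p,\mu):0<p\le3/20,\ \mu\in\cC,\ m\le3/5\}.
\]
For $(p,\mu)\in\cD$, Lemma \ref{lem:queue}(a) shows that $\cT\mu\in\cC$ and that the lengths of the rounds have uniform exponential tails. In particular $\cT\mu$ is continuous on $\cD$.

If $p$ is stable, then $\mu_k$ increases to a fixed point $\mu$ of $\cT$ with $(p,\mu)\in\cD$. Conversely, any such fixed point dominates every $\mu_k$. Hence
\begin{equation}\label{eq:iff}
p\text{ is stable}\iff\cT\mu=\mu\text{ for some }\mu\text{ with }(p,\mu)\in\cD .
\end{equation}

Write $\mu[\alpha]=\E\prod_jX_j^{\alpha_j}$ for a finitely supported multi-index $\alpha$. Put
\[
\nu_s=\E Y^s,\qquad b=1-qm\ge\tfrac25,\qquad a=p/b\in(0,\tfrac13).
\]
Let $\mathcal R$ be the ring of polynomials over $\mathbb Q$ in $p$, $1/b$ and the moments $\mu[\alpha]$.

For $d=\infty$ every entry is a first entry. The $X'_j$ are then independent copies of a variable $Z$, which equals $1$ with probability $p$ and is otherwise a sum of $Y$ independent copies of itself. So $\zeta_s=\E Z^s$ satisfies $\zeta_1=a$ and, for $s\ge2$,
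\begin{equation}\label{eq:zeta}
\zeta_s=\frac{qa^s}{b}\,\nu_s+\big(\text{a polynomial in }p,1/b,\nu_1,\dots,\nu_{s-1}\big).
\end{equation}

\begin{lemma}\label{lem:duh}
For each $\alpha$ there are $F_{\alpha,r}\in\mathcal R$, with $F_{\alpha,0}=\prod_j\zeta_{\alpha_j}$, such that for every $R$, uniformly on $\cD$,
\[
(\cT\mu)[\alpha]=\sum_{r<R}\eps^rF_{\alpha,r}+O(\eps^R).
\]
\end{lemma}

\begin{proof}
Reveal the whole sequence of a child at its first entry. For an entered child $i$, let $w^i=(w^i_1,w^i_2,\dots)$ list its future responses. We use the following variables: the queue length $u$; the numbers $x_j$ of upward steps in each round; and the sums $S_\gamma=\sum_i(w^i)^\gamma$, for finitely supported $\gamma$. Thus $S_0$ counts the entered children. Let $\mathcal A$ be the algebra of polynomials in these variables over $\mathcal R$.

In round $j$, one step acts on $f\in\mathcal A$ by $L_0+\eps L_1$. Displaying only the arguments that change,
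\begin{align*}
L_0f&=p\,f(u-1,x_j+1)+q\,\E f(u-1+Y,\,S_\gamma+\tilde X^\gamma),\\
L_1f&=q\sum_if\big(u-1+w^i_1,\,S_\gamma-(w^i)^\gamma+(\vartheta w^i)^\gamma\big)-qS_0\,\E f(u-1+Y,\,S_\gamma+\tilde X^\gamma),
\end{align*}
where $\tilde X=(X_3,X_4,\dots)$ and $\vartheta$ is the shift. Both operators map $\mathcal A$ into itself.

For every $f\in\mathcal A$ there is $h\in u\mathcal A$ with $(1-L_0)h=f$. Indeed, let $z$ be a monomial in the variables other than $u$. Then
\[
(1-L_0)(u^{l+1}z)=(l+1)\,b\,u^lz+\cdots,
\]
where each omitted monomial either has lower degree in those variables, or is $u^{l'}z$ with $l'<l$. Since $1/b\in\mathcal R$, the claim follows by induction.

Given $g\in\mathcal A$, we can thus find $h_0\in g+u\mathcal A$ with $L_0h_0=h_0$. For $r\ge1$ we can find $h_r\in u\mathcal A$ with $(1-L_0)h_r=L_1h_{r-1}$. The polynomial $H=\sum_{r<R}\eps^rh_r$ agrees with $g$ when $u=0$, and
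\[
(L_0+\eps L_1-1)H=\eps^RL_1h_{R-1}.
\]
At time $t$, each variable is bounded by a polynomial in $t$ and in the first $t+O(1)$ terms of the first $t$ sequences revealed. These sequences are i.i.d.\ with law $\mu$, and the rounds have exponential tails. By Cauchy--Schwarz, the sum of $|f|$ over a fixed number of rounds has bounded mean, uniformly on $\cD$ and in $d$, for each $f\in\mathcal A$.

Optional stopping now shows that the mean of $g$ at the end of round $j$ equals the mean of $H$ at its start, up to $O(\eps^R)$. Apply this to $g=\prod_jx_j^{\alpha_j}$, and work backwards through the rounds to the deterministic initial state. This gives the expansion. The same argument with $\eps=0$ identifies $F_{\alpha,0}$.
\end{proof}

\subsection{Expanding the fixed points}
We use $a$ as the parameter. Solving $a=p/b$ gives
\begin{equation}\label{eq:pam}
p=\frac{a(1-m)}{1-am},\qquad q=\frac{1-a}{1-am},\qquad b=\frac{1-m}{1-am}.
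\end{equation}

\begin{lemma}\label{lem:slave}
For every $R\ge1$ there are $\varphi_0,\dots,\varphi_{R-1}\in\mathbb Q(a)$, with no poles in $[0,1/3]$, such that every fixed point in $\cD$ satisfies
\[
p=\sum_{r<R}\eps^r\varphi_r(a)+O(\eps^R),\qquad\varphi_0(a)=\frac{a(1-2a)}{1-2a^2},
\]
uniformly in the fixed point.
\end{lemma}

\begin{proof}
Say that a quantity has \emph{order $R$} if it has an expansion of this form, with some such coefficients. Order $0$ means bounded. We show by induction that all moments have order $R$ for every $R$.

Suppose that all moments, and $p$ and $1/b$, have order $R$. By Lemma \ref{lem:duh}, each difference $\mu[\alpha]-F_{\alpha,0}$ has order $R+1$. For $|\alpha|=1$ we have $F_{\alpha,0}=a$. So $m$ has order $R+1$, with leading term $2a$. By \eqref{eq:pam}, $p$ and $1/b$ also have order $R+1$, and the leading term of $p$ is $\varphi_0$.

Now use a second induction, on $s=|\alpha|\ge2$. If $\alpha$ has at least two nonzero entries, then $F_{\alpha,0}$ involves only $p$, $1/b$ and $\nu_1,\dots,\nu_{s-1}$. So $\mu[\alpha]$ has order $R+1$. Expanding $(X_1+X_2)^s$ and using \eqref{eq:zeta}, we find that $(1-2qa^s/b)\,\nu_s$ has order $R+1$. Here
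\[
2qa^s/b=2(1-a)a^s/(1-m)\le10/27,
\]
and the leading term $2(1-a)a^s/(1-2a)$ of this quantity is at most $4/9$ on $[0,1/3]$. We may therefore divide by the first factor. So $\nu_s$ has order $R+1$, and hence so do $\zeta_s$ and $\E X_j^s$.
\end{proof}

Recall that $a^*=1-1/\sqrt2$. The numerator of $\varphi_0'$ is $1-4a+2a^2$. So $\varphi_0$ has a unique maximum on $[0,1/3]$, which is nondegenerate and is attained at $a^*$. Its value is $\varphi_0(a^*)=q^*$.

\begin{lemma}\label{lem:exist}
There is $\eta>0$ such that, for all large $d$, every $a$ with $|a-a^*|\le\eta$ is the parameter of a fixed point in $\cD$.
\end{lemma}

\begin{proof}
Let $\mathcal K=\{\mu\in\cC:|m-2a|\le\eta\}$. This set is compact and convex, and it contains the law of an i.i.d.\ Bernoulli$(a)$ sequence. For $\mu\in\mathcal K$, define $p(\mu)$ by \eqref{eq:pam}. Since $q^*<3/20$ and $2a^*<3/5$, we have $(p(\mu),\mu)\in\cD$ if $\eta$ is small. Apply $\cT$ to $\mu$ with drift $p(\mu)$. By Lemma \ref{lem:duh}, the result has $m=2a+O(\eps)$. For large $d$ we thus have a continuous map of $\mathcal K$ into itself, and the Schauder--Tychonoff theorem gives a fixed point.
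\end{proof}

Fix $R\ge2$, and let $\Pi(\eps)$ be the maximum of $\sum_{r<R}\eps^r\varphi_r(a)$ over $a\in[0,1/3]$. By \eqref{eq:iff} and Lemma \ref{lem:slave}, every stable $p$ is at most $\Pi(\eps)+O(\eps^R)$. The maximizer tends to $a^*$ as $\eps\to0$. So Lemma \ref{lem:exist} provides a stable drift equal to $\Pi(\eps)+O(\eps^R)$, and by Lemma \ref{lem:mono} all smaller drifts are stable too. Hence
\[
p_d=\Pi(1/d)+O(d^{-R}).
\]
By the implicit function theorem, $\Pi$ is analytic near $0$, with Taylor coefficients in $\mathbb Q(\sqrt2)$. Also $\Pi(0)=q^*$ and $\Pi'(0)=\varphi_1(a^*)$. The coefficients $c_r$ do not depend on $R$, because an asymptotic expansion of $p_d$ is unique. It remains to compute $\varphi_1(a^*)$.

\subsection{The first coefficient}
Take a fixed point with $a=a^*$. Start the queue from $u=2$, and let $x$ count its upward steps, so that the final value of $x$ has mean $m$. Put $\Delta=\sum_i(w^i_1-m)$. We have $L_0(x+au)=x+au$ and $L_1(x+au)=qa\Delta$. Hence
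\[
m=2a+\eps qa\,\E\sum_{t<\tau}\Delta_t .
\]
Let $\partial u$ and $\partial\Delta$ denote the increments in one step under $L_0$. Then $\E\,\partial u=-b$. Put
\begin{align*}
\sigma&=\E(\partial u)^2=1-2qm+q\nu_2,\\
A&=\E\,\partial\Delta=q\,\E(X_3-m),\\
B&=\E[\partial u\,\partial\Delta]=q\,\E[(Y-1)(X_3-m)].
\end{align*}
A direct check shows that
\[
h=\frac{u\Delta}b+\frac A{2b^2}\Big(u^2+\frac{\sigma u}b\Big)+\frac{Bu}{b^2}
\]
solves $(1-L_0)h=\Delta$. As in Lemma \ref{lem:duh}, the sum of the $\Delta_t$ therefore has mean equal to the value of $h$ at $u=2$, $\Delta=0$, up to $O(\eps)$.

By Lemma \ref{lem:duh}, up to errors $O(\eps)$ the moments of $(X_j)$ factorize and $m=2a$. So $A=-qa+O(\eps)$ and $B=qa(1-m)+O(\eps)$. This gives
\[
m=2a-\eps\Big(\frac{qa}b\Big)^2\Big(2m+\frac\sigma b\Big)+O(\eps^2).
\]
At $a=a^*$, up to errors $O(\eps)$, we have $qa=1/4$, $b=1/2$ and $m=2-\sqrt2$. To the same accuracy, $\nu_2=2\zeta_2+2a^2$ and $\zeta_2=a+(qa^2/b)(\nu_2-m)$. These give $\nu_2=2a/(1-a)$ and $\sigma=1/\sqrt2$. Thus
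\[
m=2a^*-\frac{4-\sqrt2}4\,\eps+O(\eps^2).
\]
By \eqref{eq:pam}, $\partial p/\partial m=-a(1-a)/(1-am)^2$, which equals $-(1+\sqrt2)/8$ at $(a^*,2a^*)$. Therefore
\[
c_1=\varphi_1(a^*)=\frac{1+\sqrt2}8\cdot\frac{4-\sqrt2}4=\frac{2+3\sqrt2}{32}.
\]
Since $P_d=p_d$ for $d\ge d_0$, the proof of Theorem \ref{thm:exp} is complete. \qed

\end{document}
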